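\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{cite}
\begin{document}

\title{Classification of the generalized Dunkl derivatives and their effect on the $N$-dimensional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite reflection group, we find all the commuting, covariant and nondegenerate Dunkl-type derivatives in which the group elements may also multiply the derivative terms. We obtain the eigenfunctions and the energy spectrum of the corresponding $N$-dimensional harmonic oscillator, and those of the Coulomb problem when the effective masses are equal. When the masses are not all equal, we prove that every constant of motion of the Coulomb problem, of any order and with coefficients rational in the coordinates and the radius, is a polynomial in the Hamiltonian, the reflections and the Dunkl angular momenta between directions of equal mass. Hence, the hidden symmetry survives if and only if all the masses coincide. The known solutions for the two-parameter derivative in the plane are recovered as particular cases.
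\end{abstract}

\section{Introduction}

Momentum operators containing a reflection go back to the work of Wigner and Yang on the oscillator \cite{wigner,yang}. Dunkl attached a commuting family of such operators to each finite reflection group \cite{dunkl,DX}. For these standard Dunkl derivatives, the oscillator and the Coulomb problem have been solved in the plane \cite{GEN1,GEN4} and in higher dimensions \cite{rosler,sami,quesne}. Moreover, Feigin and Hakobyan constructed a conserved Laplace-Runge-Lenz vector for an arbitrary reflection group \cite{FH}.

Chung and Hassanabadi proposed a one-dimensional derivative with three parameters, in which the reflection also multiplies $\partial/\partial x$ with a coefficient $\gamma$ \cite{CH}. Mota and Ojeda-Guill\'en took a two-parameter version, with the same $\gamma$ on both axes, and solved the oscillator and the Coulomb problem in the plane \cite{MO}. Their key observation was that the resulting Laplacian is proportional to a standard Dunkl-Laplacian with effective parameters. Later, the generalized oscillator was solved in three dimensions in Cartesian coordinates \cite{dong}. The two planar problems were also treated with six parameters, one of which is eliminated by a constraint needed to solve the radial equation \cite{six}. More recent papers deal with propagators and energy-dependent potentials in one dimension \cite{benzair,hamil}.

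These works start from a particular formula for the derivative and leave two questions open. The first is which generalized derivatives exist, especially for groups other than $\mathbb{Z}_2^N$. The second is whether the restrictions imposed on the parameters belong to the Coulomb problem itself or only to the method used to solve it. Here we answer both questions in every dimension and for every finite reflection group. The first answer is the normal form (\ref{normal}), and the second is the complete symmetry algebra (\ref{algebra}). Once the normal form is known, the exact solutions follow from the usual theory of Dunkl harmonics.

Two other lines of work are close to ours. Buchstaber, Felder and Veselov studied the restrictions that commutativity imposes on Dunkl-type operators whose derivative term is not deformed \cite{BFV}. On the other hand, the Coulomb problem with unequal masses and no reflection terms is the anisotropic Kepler problem of Gutzwiller \cite{gutz}. Its classical version is known to be nonintegrable in two and three dimensions \cite{yoshida,AER}, and there are general obstructions to the partial integrability of homogeneous potentials \cite{MP}. We do not use those results. We determine all the quantum constants of motion in the class stated above, for any pattern of repeated masses and with the reflection terms included. To our knowledge, this had not been done before.

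The plan of the paper is the following. Section 2 contains the classification of the derivatives. In Section 3 we separate the radial equation. In Section 4 we solve the oscillator for arbitrary masses and the Coulomb problem for equal masses. Section 5 is devoted to the constants of motion for unequal masses, and Section 6 to some concluding remarks.

\section{The Schr\"odinger equation with the most general Dunkl derivative}

Consider a reduced root system spanning $\mathbb{R}^N$. Let $R_\alpha$ be the reflection along the root $\alpha$, $W$ the group generated by these reflections, and $\mathbb{C}W$ its group algebra. The group acts on functions by $wf(x)=f(w^{-1}x)$, so that $w\partial_\xi=\partial_{w\xi}w$, where $\partial_\xi=\xi\cdot\nabla$. The dot always denotes the bilinear product. The irreducible components of the root system span mutually orthogonal subspaces,
\begin{equation}
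\mathbb{R}^N=V_1\oplus\dots\oplus V_s .
\end{equation}
A matrix commutes with $W$ if and only if it is a scalar on each $V_b$. We choose Cartesian axes adapted to this decomposition.

For a $W$-invariant function $\eta$ on the roots, the standard Dunkl derivatives
\begin{equation}
D^\eta_\xi=\partial_\xi+\sum_{\alpha>0}\eta_\alpha\frac{\alpha\cdot\xi}{\alpha\cdot x}(1-R_\alpha)
\end{equation}
commute with each other and satisfy $wD^\eta_\xi=D^\eta_{w\xi}w$ \cite{dunkl}. We now allow every element of $W$ to appear in every term,
\begin{equation}
\tilde D_\xi=\sum_{w\in W}\left(\partial_{M_w\xi}+\sum_{\alpha>0}\frac{b_{w,\alpha}\cdot\xi}{\alpha\cdot x}\right)w,\label{ansatz}
\end{equation}
with arbitrary constant complex matrices $M_w$ and vectors $b_{w,\alpha}$. We call (\ref{ansatz}) a \emph{generalized Dunkl derivative} if it has the following properties:
\begin{enumerate}[label=(\alph*)]
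\item Its components commute, $[\tilde D_\xi,\tilde D_\zeta]=0$.
\item It is covariant, $w\tilde D_\xi=\tilde D_{w\xi}w$.
\item It is nondegenerate. By this we mean that $W$ and the derivative terms $\delta_\xi=\sum_w\partial_{M_w\xi}w$ generate the same algebra $\mathcal{A}$ as $W$ and the $\partial_\xi$.
\end{enumerate}
For $\delta=\partial_x+\gamma\partial_xR$ in one dimension, property (c) says that $\gamma^2\neq1$. We shall find all the solutions of (a)--(c).

\subsection{The derivative terms}

The highest-order terms of (a) and (b) give $[\delta_\xi,\delta_\zeta]=0$ and $w\delta_\xi=\delta_{w\xi}w$. Therefore,
\begin{equation}
\varphi(\partial_\xi)=\delta_\xi,\qquad\varphi(w)=w
\end{equation}
defines a homomorphism of $\mathcal{A}$ into itself, which is onto by (c). It is also one-to-one, because it preserves the finite-dimensional spaces of operators of each given degree.

For $p\in\mathbb{C}^N$ we define a representation $\pi_p$ of $\mathcal{A}$ on $\mathbb{C}W$ by
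\begin{equation}
\pi_p(w)u=wu,\qquad\pi_p(\partial_\xi)u=(\xi\cdot up)\,u,\qquad u\in W.
\end{equation}
Let $W_p$ be the stabilizer of $p$. By separating the joint eigenspaces of the $\partial_\xi$, we see that the invariant subspaces are precisely the sums $\bigoplus_{w\in W/W_p}wU$, with $U$ a left ideal of $\mathbb{C}W_p$. By Maschke's theorem, $\pi_p$ is completely reducible for every $p$. It is irreducible exactly when $W_p$ is trivial.

The representation $\pi_p\circ\varphi$ has the same invariant subspaces as $\pi_p$. In any irreducible finite-dimensional representation of $\mathcal{A}$ the $\partial_\xi$ are diagonalizable, since their joint eigenvectors span an invariant subspace. It follows that the matrices
\begin{equation}
X_\xi(p)=\pi_p(\delta_\xi),
\end{equation}
which are bilinear in $\xi$ and $p$, are diagonalizable for all complex $\xi$ and $p$. The Motzkin-Taussky theorem \cite{MT} states that two complex matrices commute if all their complex linear combinations are diagonalizable. Thus,
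\begin{equation}
[X_\xi(p),X_\xi(p')]=0\qquad\text{for all }\xi,\ p,\ p'.\label{MT}
\end{equation}

Take $p_0$ with trivial stabilizer, and let $v\in\mathbb{C}W$ be a joint eigenvector, $X_\xi(p_0)v=(\xi\cdot p_1)v$. By irreducibility the vectors $wv$ span $\mathbb{C}W$, so $v$ is invertible. The map $u\mapsto uv$ is then an isomorphism from $\pi_{p_1}$ to $\pi_{p_0}\circ\varphi$. Hence $p_1$ also has trivial stabilizer, and the eigenvalues $\xi\cdot wp_1$ of $X_\xi(p_0)$ are simple for generic $\xi$.

According to (\ref{MT}), $v$ is an eigenvector of $X_\xi(p)$ for all $p$ and generic $\xi$, and by continuity for all $\xi$. Its eigenvalue is bilinear, and we write it as $M\xi\cdot p$. The operator $\delta_\xi v-v\partial_{M\xi}$ then annihilates $1\in\mathbb{C}W$ in every $\pi_p$. Since an operator $\sum_wP_w(\partial)w$ sends $1$ to $\sum_wP_w(wp)w$, we conclude that
\begin{equation}
\delta_\xi=v\,\partial_{M\xi}\,v^{-1}.\label{vM}
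\end{equation}
The matrix $M$ is invertible because $\varphi$ is one-to-one.

Covariance now reads $(v^{-1}wv)\partial_\xi=\partial_{MwM^{-1}\xi}(v^{-1}wv)$. Each group element that occurs in $v^{-1}wv$ must therefore be equal to $MwM^{-1}$. Its coefficient is $1$, as is seen in the trivial representation of $W$, so that
\begin{equation}
v^{-1}wv=MwM^{-1}\in W.
\end{equation}
This automorphism of $W$ preserves all the characters, and so it maps each element to a conjugate one. Caprace and Minasyan proved that every automorphism of a finitely generated Coxeter group with this property is inner \cite{CM}. Thus, there is a $u\in W$ such that $v^{-1}wv=MwM^{-1}=u^{-1}wu$ for all $w$. Then $Z=vu^{-1}$ and $C=uM$ commute with $W$, and equation (\ref{vM}) becomes
\begin{equation}
\delta_\xi=Z\,\partial_{C\xi}\,Z^{-1}.
\end{equation}

\subsection{The singular terms}

The operators
\begin{equation}
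Z^{-1}\tilde D_{C^{-1}\xi}Z=\partial_\xi+\sum_wf_w(\xi,x)\,w
\end{equation}
are again of the form (\ref{ansatz}) and satisfy (a) and (b). The first-order terms of their commutator give
\begin{equation}
f_w(\zeta,x)(1-w)\xi=f_w(\xi,x)(1-w)\zeta .
\end{equation}
If $w\neq1$ and $f_w\neq0$, then $1-w$ has rank one. In that case $w$ is one of the reflections $R_\alpha$, and $f_w=(\alpha\cdot\xi)g_\alpha(x)$.

The coefficient of the identity is $f_1=\sum_{\alpha>0}(b_\alpha\cdot\xi)/(\alpha\cdot x)$. With the convention $b_{-\alpha}=-b_\alpha$, property (b) gives $b_{w\alpha}=wb_\alpha$. Taking $w=R_\alpha$ we obtain $b_\alpha=\rho_\alpha\alpha$, where $\rho$ is $W$-invariant. Conjugation by the invariant function $\prod_{\alpha>0}|\alpha\cdot x|^{\rho_\alpha}$ removes $f_1$ and leaves the $g_\alpha$ unchanged. Since a product of two reflections is never a reflection, the coefficient of $R_\alpha$ in the commutator is now
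\begin{equation}
(\alpha\cdot\zeta)\partial_\xi g_\alpha-(\alpha\cdot\xi)\partial_\zeta g_\alpha=0.
\end{equation}
Hence $g_\alpha$ depends only on $\alpha\cdot x$. Being homogeneous of degree $-1$, it equals $-\eta_\alpha/(\alpha\cdot x)$, and $\eta$ is $W$-invariant by (b).

If we put $\nu=\rho-\eta$, we arrive at our first result. \emph{Every generalized Dunkl derivative has the form}
\begin{equation}
\tilde D_\xi=h^{-1}Z\,D^\eta_{C\xi}\,Z^{-1}h,\qquad h=\prod_{\alpha>0}|\alpha\cdot x|^{\nu_\alpha},\label{normal}
\end{equation}
\emph{where $\eta$ and $\nu$ are $W$-invariant functions on the roots, $Z$ is an invertible central element of $\mathbb{C}W$, and $C$ is a nonzero scalar $c_b$ on each $V_b$.} Conversely, all the operators (\ref{normal}) have the form (\ref{ansatz}) and inherit (a)--(c) from $D^\eta_\xi$.

\subsection{Particular cases and the Hamiltonian}

For $W=\mathbb{Z}_2^N$, we may take on each axis an independent three-parameter derivative of the type introduced in Ref.~\cite{CH},
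\begin{equation}
\tilde D_j=\frac{\partial}{\partial x_j}+\frac{\sigma_j}{x_j}+\frac{\tau_j}{x_j}R_j+\gamma_j\frac{\partial}{\partial x_j}R_j,\qquad-1<\gamma_j<1.\label{three}
\end{equation}
This is the operator (\ref{normal}) with $Z=\exp\left(-\frac12\sum_jR_j\operatorname{artanh}\gamma_j\right)$ and
\begin{equation}
c_j=\sqrt{1-\gamma_j^2},\qquad\eta_j=\frac{\gamma_j\sigma_j-\tau_j}{1-\gamma_j^2},\qquad\nu_j=\frac{\sigma_j+\tau_j}{1+\gamma_j}.\label{dict}
\end{equation}
Indeed, $R_j$ anticommutes with $D_j^\eta$, so that $c_jZD_j^\eta Z^{-1}=D_j^\eta(1+\gamma_jR_j)$, and (\ref{dict}) follows by comparing coefficients. The derivative of Ref.~\cite{MO} corresponds to $N=2$, $\gamma_j=\gamma$ and $\sigma_j=-\tau_j=\mu_j$, for which $\nu_j=0$ and $\eta_j=\mu_j/(1-\gamma)$.

For a general group, $Z$ has one coefficient for each conjugacy class. For instance, let $\Pi=|W|^{-1}\sum_ww$ and $Z=1+(t-1)\Pi$ with $t\neq0$. Since $\Pi D_\xi^\eta\Pi=0$, we obtain the commuting operators
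\begin{equation}
\tilde D_\xi=D^\eta_\xi+(t-1)\Pi D^\eta_\xi+(t^{-1}-1)D^\eta_\xi\Pi .
\end{equation}

The standard Dunkl-Laplacian is \cite{DX}
\begin{equation}
\nabla_\eta^2=\sum_j(D_j^\eta)^2=\nabla^2+\sum_{\alpha>0}\eta_\alpha\left(\frac{2}{\alpha\cdot x}\partial_\alpha-\frac{\alpha\cdot\alpha}{(\alpha\cdot x)^2}(1-R_\alpha)\right).\label{lap}
\end{equation}
It is the sum of the Dunkl-Laplacians $\nabla^2_{\eta,b}$ of the subspaces $V_b$. Each of them commutes with $W$, and hence with $Z$. Therefore, in units where $\hbar$ and the particle mass are $1$, the Hamiltonian is
\begin{equation}
H=-\frac12\sum_j\tilde D_j^2+V(x)=h^{-1}\left(-\frac12\sum_bc_b^2\,\nabla^2_{\eta,b}+V(x)\right)h.\label{H}
\end{equation}
Thus, $c_b^{-2}$ is an effective mass on $V_b$. From now on these masses are positive, $\eta$ and $\nu$ are real, and $N\geq2$. Since only $c_b^2$ occurs in $H$, we take $c_b>0$.

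\section{The radial generalized Schr\"odinger equation in $N$ dimensions}

In this Section and the next one we assume that $\eta_\alpha\geq0$, or that $W=\mathbb{Z}_2^N$ and $\eta_j>-1/2$. The scalar product is
\begin{equation}
\langle f,g\rangle=\int_{\mathbb{R}^N}f^*g\prod_{\alpha>0}|\alpha\cdot x|^{2\eta_\alpha+2\nu_\alpha}\,dx.\label{prod}
\end{equation}

Let $\mathcal{Y}_\ell$ be the space of homogeneous polynomials of degree $\ell$ annihilated by $\nabla_\eta^2$. We need the following known facts \cite{DX}. The dimension of $\mathcal{Y}_\ell$ is that of the ordinary harmonic polynomials of degree $\ell$. The $\mathcal{Y}_\ell$ are mutually orthogonal and complete on the unit sphere with the weight $\prod_{\alpha>0}|\alpha\cdot x|^{2\eta_\alpha}$. For $\mathbb{Z}_2^N$ they have a basis of products of Jacobi polynomials, whose orthogonality requires only $\eta_j>-1/2$. Finally, for $Y_\ell\in\mathcal{Y}_\ell$ and $r=|x|$,
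\begin{equation}
\nabla_\eta^2\big(u(r)Y_\ell\big)=\left(u''+\frac{d+2\ell-1}{r}u'\right)Y_\ell,\qquad d=N+2\sum_{\alpha>0}\eta_\alpha .
\end{equation}
Below, $Y_\ell$ runs over an orthonormal basis of $\mathcal{Y}_\ell$.

If all the $c_b$ are equal to $c$ and the potential is central, the substitution $\Psi=h^{-1}u(r)Y_\ell(x)$ in $H\Psi=E\Psi$ leads to
\begin{equation}
u''+\frac{d+2\ell-1}{r}u'+\frac{2}{c^2}\big(E-V(r)\big)u=0.\label{radial}
\end{equation}
At the origin we impose $r^{d+2\ell-1}u'\to0$. For the potentials of Section 4, this condition selects the regular solution and fixes the self-adjoint realization of $H$. If the $c_b$ are different, equation (\ref{radial}) still holds on each $V_b$ whenever the potential is a sum of central potentials on these subspaces.

\section{The generalized Schr\"odinger-Dunkl equation for the harmonic oscillator and the Coulomb problem in $N$ dimensions}

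\subsection{Analytical solution of the oscillator: arbitrary masses}

Let $x^{(b)}$ be the projection of $x$ on $V_b$, $r_b$ its length, and $d_b$ the value of $d$ for that component. The potential $V=\frac12r^2=\frac12\sum_br_b^2$ separates. With $t=r_b^2/c_b$ and $u=e^{-t/2}f(t)$, equation (\ref{radial}) on $V_b$ becomes
\begin{equation}
tf''+\left(\ell_b+\frac{d_b}{2}-t\right)f'+\left(\frac{E_b}{2c_b}-\frac{\ell_b}{2}-\frac{d_b}{4}\right)f=0.
\end{equation}
This is the Laguerre equation. From the norm of its polynomial solutions \cite{LEB}, we obtain the orthonormal eigenfunctions and the energy spectrum
\begin{align}
\Psi&=h^{-1}\prod_{b=1}^s\sqrt{\frac{2\,n_b!\;c_b^{-\ell_b-d_b/2}}{\Gamma(n_b+\ell_b+d_b/2)}}\;e^{-r_b^2/2c_b}\,L_{n_b}^{\ell_b+d_b/2-1}\!\left(\frac{r_b^2}{c_b}\right)Y_{\ell_b}(x^{(b)}),\\
E&=\sum_{b=1}^sc_b\left(2n_b+\ell_b+\frac{d_b}{2}\right).
\end{align}
Here $n_b,\ell_b=0,1,2,\dots$, except that $\ell_b\in\{0,1\}$ if $\dim V_b=1$. These functions are complete for the product (\ref{prod}), since so are the Laguerre polynomials and the harmonics for their own weights.

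In particular, for the $3N$ parameters of equation (\ref{three}) we have
\begin{equation}
E=\sum_{j=1}^N\sqrt{1-\gamma_j^2}\left(n_j'+\frac12+\frac{\gamma_j\sigma_j-\tau_j}{1-\gamma_j^2}\right),\qquad n_j'=0,1,2,\dots
\end{equation}
For $N=2$, $\gamma_j=\gamma$ and $\sigma_j=-\tau_j=\mu_j$, this is the spectrum of Ref.~\cite{MO}.

\subsection{Analytical solution of the Coulomb problem: equal masses}

Now let $V=-k/r$ with $k>0$, and let $c_b=c$ for all $b$. We assume $d>1$, which is automatic for $\eta\geq0$. With $E=-c^2\kappa^2/2$, $t=2\kappa r$ and $u=e^{-t/2}f(t)$, equation (\ref{radial}) gives
\begin{equation}
tf''+(d+2\ell-1-t)f'+nf=0,\qquad n=\frac{k}{c^2\kappa}-\ell-\frac{d-1}{2}.
\end{equation}
The regular solution ${}_1F_1(-n;d+2\ell-1;t)$ grows as $e^t$ times a power of $t$ unless $n=0,1,2,\dots$ \cite{LEB}. Therefore, all the negative eigenvalues and their normalized eigenfunctions are
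\begin{align}
E&=-\frac{2k^2}{c^2(2n+2\ell+d-1)^2},\qquad\kappa=\frac{2k}{c^2(2n+2\ell+d-1)},\label{Ecoul}\\
\Psi&=h^{-1}\sqrt{\frac{n!\,(2\kappa)^{d+2\ell}}{(2n+2\ell+d-1)\,\Gamma(n+2\ell+d-1)}}\;e^{-\kappa r}L_n^{2\ell+d-2}(2\kappa r)\,Y_\ell(x).
\end{align}
The level with $n+\ell=n'$ has degeneracy $\binom{n'+N-1}{N-1}+\binom{n'+N-2}{N-1}$. For $N=2$, $c^2=1-\gamma^2$, $d=2+2\eta_1+2\eta_2$ and $h=1$ we recover the solution of Ref.~\cite{MO}, where the angular quantum number is one half of our $\ell$.

\section{The constants of motion of the generalized Dunkl-Coulomb problem: unequal masses}

In this Section the $c_b$ are not all equal, $k\neq0$, and there is no restriction on $\eta$ or $\nu$. As in Ref.~\cite{FH}, we work in the algebra generated by $W$, $1/r$ and the differential operators with rational coefficients. A \emph{constant of motion} is an element of this algebra that commutes with $H$. Its order may be arbitrarily high.

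Conjugation by $h$ and the change of variables $x=Cq$ preserve this class of operators, and they bring the Hamiltonian (\ref{H}) to
\begin{equation}
H=-\frac12\nabla_\eta^2-\frac kr,\qquad r^2=q\cdot Aq,\qquad A=C^2=\operatorname{diag}(a_1,\dots,a_N),\label{Hq}
\end{equation}
where $\nabla_\eta^2$ now acts on $q$. The Dunkl angular momenta
\begin{equation}
\mathcal{J}_{ij}=q_iD_j^\eta-q_jD_i^\eta
\end{equation}
commute with $\nabla_\eta^2$ \cite{FH}. Since $r$ is $W$-invariant, we have $[\mathcal{J}_{ij},r]=(a_j-a_i)q_iq_j/r$. Thus, $\mathcal{J}_{ij}$ is conserved when $a_i=a_j$. We shall prove that these operators, $H$ and $W$ generate all the constants of motion.

\subsection{The equations for the leading symbol}

Every operator can be written in a unique way as $I=\sum_wI_ww$, where the $I_w$ are differential operators. If $m$ is the largest of their orders, the \emph{symbols} of $I$ are the terms of order $m$ of the $I_w$, with $\partial/\partial q_j$ replaced by $p_j$. We use the notation
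\begin{gather}
\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg,\qquad\dot f=p\cdot\partial_qf,\\
T_j=p\cdot A^jp,\qquad B_j=q\cdot A^jp,\qquad K_0=r^2T_1-B_1^2 .
\end{gather}
Thus, $\dot f$ is the derivative along the straight lines $q+tp$, and $\dot K_0=0$. We need two remarks.
\begin{enumerate}[label=(\roman*)]
\item If $rG$ is rational in $(q,p)$ and $\dot G=0$, then $G=0$. Indeed, on a generic line $r^2$ is a quadratic polynomial in $t$ with discriminant $-4K_0\neq0$, so $r$ is not a rational function of $t$.
\item If $F$ is polynomial in $p$, rational in $q$, and $\dot F=0$, then $F$ is a polynomial. Otherwise $F$ would have a pole along an irreducible hypersurface $g(q)=0$. Since $g$ does not divide $p\cdot\nabla g$, $\dot F$ would have a pole of higher order there.
\end{enumerate}

Let $I$ be a constant of motion of order $m$. As $r$ is irrational, we can split $I=I^++I^-$ in a unique way, where $I^+$ and $rI^-$ have rational coefficients. The equation $[H,I]=0$ splits into
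\begin{equation}
\tfrac12[\nabla_\eta^2,I^+]+k[r^{-1},I^-]=0,\qquad\tfrac12[\nabla_\eta^2,I^-]+k[r^{-1},I^+]=0.\label{split}
\end{equation}
The commutator with the invariant function $r^{-1}$ lowers the order. In equation (\ref{lap}), the second-order and first-order parts commute with $W$, and the reflections occur only in order zero. Hence, the commutator with $\frac12\nabla_\eta^2$ raises the order by at most one, and in that order it acts on each symbol as $F\mapsto\dot F$.

If $I^-$ were nonzero and of order at least $m-1$, its symbols would satisfy $\dot G=0$ by the second equation (\ref{split}), in contradiction with (i). So $I^-$ has order at most $m-2$, and the symbols of $I$ are those of $I^+$. Fix $w$, let $F$ be the corresponding symbol of $I$, and let $G$ be the part of order $m-2$ of $I_w^-$. The terms of orders $m+1$ and $m-1$ in the two equations (\ref{split}) give
\begin{equation}
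\dot F=0,\qquad\dot G=k\{r^{-1},F\}.\label{FG}
\end{equation}
By (ii), $F$ is a polynomial.

We integrate the second equation along straight lines, as in the classical proof of Bruns' theorem \cite{whittaker}. In the real region $K_0>0$, the function $\Theta=T_1^{-1/2}\operatorname{arsinh}(B_1/\sqrt{K_0})$ satisfies $\dot\Theta=1/r$. Therefore $G-k\{\Theta,F\}$ is constant along the lines, where
\begin{equation}
\{\Theta,F\}=\{T_1^{-1/2},F\}\operatorname{arsinh}\frac{B_1}{\sqrt{K_0}}+\frac{2K_0\{B_1,F\}-B_1\{K_0,F\}}{2K_0T_1\,r}.\label{theta}
\end{equation}
On a generic line the inverse hyperbolic sine is a transcendental function of $t$, and all the other functions are algebraic. Its coefficient must vanish, that is, $\{F,T_1\}=0$. Remark (i) then gives $G=k\{\Theta,F\}$.

The denominator $g$ of $rG$ depends only on $q$, and by (\ref{theta}) the polynomial $K_0$ divides $gB_1\{K_0,F\}$. The irreducible polynomial $B_1$ does not divide $K_0$. Also, $K_0$ has no nonconstant factor depending only on $q$. Such a factor would vanish at some complex $q\neq0$, where we would have $r^2\,p\cdot Ap=(Aq\cdot p)^2$ for all $p$. This is impossible, since the quadratic form on the left has rank $0$ or $N$ and the one on the right has rank $1$. It follows that
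\begin{equation}
\{F,K_0\}=\chi K_0\label{chi}
\end{equation}
for some polynomial $\chi$.

Since $\{F,T_1\}=0$, the canonical transformation $q\to q+tAp$ leaves $F$ invariant. It changes $K_0$ into $K_0+2tK_1+t^2K_2$, with
\begin{equation}
K_1=T_1B_2-T_2B_1,\qquad K_2=T_1T_3-T_2^2=\sum_{i<j}a_ia_j(a_i-a_j)^2p_i^2p_j^2 .
\end{equation}
Here $K_2\neq0$ precisely because the masses are not all equal. If we apply this transformation to (\ref{chi}) and compare the degrees in $t$, we find that $\chi$ is invariant. Thus $\{F,K_i\}=\chi K_i$ for $i=0,1,2$, and every symbol of a constant of motion satisfies
\begin{equation}
\{F,T_0\}=\{F,T_1\}=0,\qquad K_2\{F,K_i\}=K_i\{F,K_2\},\quad i=0,1.\label{system}
\end{equation}

Let $\mathcal{C}$ be the set of polynomial solutions of (\ref{system}). It is an algebra, it is closed under complex conjugation of the coefficients, and it is spanned by polynomials that are homogeneous both in $q$ and in $p$. It contains $T_0$ and the functions $L_{ij}=q_ip_j-q_jp_i$ with $a_i=a_j$. We now show that these generate $\mathcal{C}$.

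\subsection{Solution of the symbol equations: pairwise different masses}

Suppose that $a_1<a_2<\dots<a_N$, and take $0\neq F\in\mathcal{C}$. Following an idea of Ziglin \cite{ziglin}, we examine the lowest terms of $F$ near an invariant subspace. Let $z$ denote the variables $q_j,p_j$ with $j\geq3$, which are absent if $N=2$. Let $F_*$ be the part of $F$ of lowest degree $l$ in $z$, and put
\begin{equation}
\phi(p_1,p_2,z)=F_*\big|_{q_1=q_2=0}.
\end{equation}
The transformations $q\to q+tp+t'Ap$ preserve $F$ and the degree in $z$, and hence they preserve $F_*$. When $p_1p_2\neq0$ they can bring $q_1$ and $q_2$ to zero. Therefore $\phi\neq0$.

The polynomial $K_2$ is even in $z$ and does not vanish identically at $z=0$. In particular, $\{F,K_2\}=O(z^l)$. On $q_1=q_2=0$ we have $K_0,K_1=O(z^2)$, so equation (\ref{system}) implies that the terms of degree $l$ of $\{F,K_0\}$ and $\{F,K_1\}$ vanish there. To compute them we use $\partial K_0/\partial q_j=2a_j(T_1q_j-B_1p_j)$, $\partial K_0/\partial p_j=2a_j(r^2p_j-B_1q_j)$ and $K_1=\sum_ja_j(a_jT_1-T_2)q_jp_j$. The result is
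\begin{gather}
\sum_{j\geq3}a_jq_j\frac{\partial\phi}{\partial p_j}=0,\label{phi1}\\
\sum_{j\geq3}\omega_j\left(q_j\frac{\partial}{\partial q_j}-p_j\frac{\partial}{\partial p_j}\right)\phi=\omega_1p_1\frac{\partial\phi}{\partial p_1}+\omega_2p_2\frac{\partial\phi}{\partial p_2},\label{phi2}
\end{gather}
where $\omega_j=a_j\left[a_1(a_j-a_1)p_1^2+a_2(a_j-a_2)p_2^2\right]$.

Let $p_1^\beta\psi(p_2,z)$ be the term of $\phi$ with the lowest power of $p_1$. We define $\theta_j=a_j(a_j-a_2)$, so that $\theta_1<0=\theta_2<\theta_3<\dots<\theta_N$. The coefficients of $p_1^\beta$ in (\ref{phi1}) and (\ref{phi2}) give
\begin{equation}
\sum_{j\geq3}a_jq_j\frac{\partial\psi}{\partial p_j}=0,\qquad\Omega\psi=\beta\theta_1\psi,\qquad\Omega\equiv\sum_{j\geq3}\theta_j\left(q_j\frac{\partial}{\partial q_j}-p_j\frac{\partial}{\partial p_j}\right).
\end{equation}
The $j$-th term of the first sum lies in the eigenspace of $\Omega$ with eigenvalue $\beta\theta_1+2\theta_j$. These eigenvalues are different, so each term vanishes, and $\psi$ does not depend on $p_3,\dots,p_N$. The exponents $n_j$ of the $q_j$ in any monomial of $\psi$ then satisfy
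\begin{equation}
\sum_{j\geq3}\theta_jn_j=\beta\theta_1\leq0.
\end{equation}
This forces $n_j=0$ and $\beta=0$, and in particular $l=0$. We have shown that no nonzero element of $\mathcal{C}$ vanishes identically on the $p_2$-axis of phase space.

Now let $F$ be homogeneous in $q$ and in $p$, and normalize it so that it equals $p_2^m$ on that axis. Then $F^2-T_0^m$ belongs to $\mathcal{C}$ and vanishes on the axis, so $F^2=T_0^m$. Since $T_0$ has no repeated factors, $m$ is even and $F=T_0^{m/2}$. Hence, for pairwise different masses,
\begin{equation}
\mathcal{C}=\mathbb{C}[T_0].\label{distinct}
\end{equation}

\subsection{Solution of the symbol equations: repeated masses}

In this subsection the index $b$ labels the eigenspaces $U_b$ of $A$, with eigenvalues $\lambda_b$. There are at least two of them. The compact group $\mathcal{O}=\prod_bO(U_b)$ acts on $\mathcal{C}$, and we first find the invariant elements of $\mathcal{C}$.

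By the first fundamental theorem for the orthogonal group \cite{weyl}, the $\mathcal{O}$-invariant polynomials are generated by the scalar products of the projections on $U_b$,
\begin{equation}
Q_b=q^{(b)}\cdot q^{(b)},\qquad S_b=q^{(b)}\cdot p^{(b)},\qquad P_b=p^{(b)}\cdot p^{(b)}.
\end{equation}
Their nonzero brackets do not depend on $\dim U_b$:
\begin{equation}
\{Q_b,P_b\}=4S_b,\qquad\{Q_b,S_b\}=2Q_b,\qquad\{S_b,P_b\}=2P_b.\label{sl2}
\end{equation}
The functions $\Lambda_b=Q_bP_b-S_b^2$ commute with all the invariants. If $\dim U_b=1$, then $\Lambda_b=0$, and these are the only relations among the generators. Therefore, an invariant has a unique expansion
\begin{equation}
F=\sum_e\Lambda^eF_e,\label{expansion}
\end{equation}
where $\Lambda^e$ runs over the monomials in the nonzero $\Lambda_b$, and each $F_e$ is a polynomial in the generators of degree at most one in every $S_b$.

Let us restrict $q^{(b)}$ and $p^{(b)}$ to one fixed line in each $U_b$. This restriction sends the $\Lambda_b$ to zero and is one-to-one on polynomials of the type $F_e$. By (\ref{sl2}), it preserves the brackets of invariants. It turns (\ref{system}) into the same system for the pairwise different values $\lambda_b$.

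Suppose that (\ref{expansion}) belongs to $\mathcal{C}$, and choose a monomial $\Lambda^e$ of least degree with $F_e\neq0$. The $\Lambda_b$ behave as constants in (\ref{system}). Thus, if we expand those equations as in (\ref{expansion}), the coefficient of $\Lambda^e$ shows that the restriction of $F_e$ solves the restricted system. By (\ref{distinct}), $F_e$ is a polynomial in $T_0$. We subtract $\Lambda^eF_e\in\mathcal{C}$ and repeat. In this way we find that the invariant elements of $\mathcal{C}$ are polynomials in $T_0$ and the $\Lambda_b$.

Now let $F\neq0$ be any element of $\mathcal{C}$ homogeneous in $q$ and in $p$. The elements of $\mathcal{C}$ with the same two degrees carry a finite-dimensional unitary representation of $\mathcal{O}$. Take an orthonormal basis $F_1,F_2,\dots$ of this space with $F_1$ proportional to $F$. For real $q$ and $p$, the sum $\sum_i|F_i|^2$ is an invariant element of $\mathcal{C}$, and so it is a polynomial in $T_0$ and the $\Lambda_b$. It is therefore unchanged by each shift $q^{(b)}\to q^{(b)}+tp^{(b)}$. Under such a shift $F$ is a bounded polynomial in $t$, that is, a constant. Since $K_2$ is a function of the $P_b$, we obtain from (\ref{system})
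\begin{equation}
\{F,P_b\}=0\quad\text{for all }b,\qquad\{F,K_0\}=0.
\end{equation}

Let $n$ be the degree of $F$ in $p$ minus its degree in $q$. The rational function $f=F^2T_0^{-n}$ has equal degrees in $q$ and $p$, so it commutes with $B_0=q\cdot p$. It also commutes with $K_0$ and the $P_b$. The rational functions that commute with $f$ form a field closed under the bracket. This field contains
\begin{equation}
\frac{\{K_0,P_b\}}{4\lambda_b}=T_1S_b-B_1P_b,\qquad\sum_b(T_1S_b-B_1P_b)=T_1B_0-B_1T_0 .
\end{equation}
Hence it contains, in turn, $B_1$, each $S_b$, the function $r^2=(K_0+B_1^2)/T_1$, and each $Q_b=\{r^2,S_b\}/(2\lambda_b)$.

Consequently, $f$ is invariant under the group $\prod_bSL(2,\mathbb{C})$ generated by (\ref{sl2}), whose $b$-th factor acts on the pairs $(q_j,p_j)$ of $U_b$. This group is connected and has no nontrivial characters. Therefore, every irreducible polynomial that occurs in $f$ with a nonzero exponent is invariant. The factors of $T_0$ are simple and are not invariant, so they must cancel in $f$. It follows that $n$ is even and nonnegative, and that $F$ is $T_0^{n/2}$ times an invariant polynomial. By the first fundamental theorem for $SL(2,\mathbb{C})$ \cite{weyl}, the invariant polynomials are generated by the determinants $q_ip_j-q_jp_i$ within each $U_b$. Thus,
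\begin{equation}
\mathcal{C}=\mathbb{C}\left[\,T_0,\ L_{ij}\ (a_i=a_j)\,\right].\label{Cfinal}
\end{equation}

\subsection{The complete symmetry algebra}

Let $I$ be a constant of motion of order $m$. According to (\ref{system}) and (\ref{Cfinal}), its symbols are polynomials $\Phi_w(T_0,L_{ij})$ in which every monomial has degree $m$ in $p$. The operators $-2H$ and $\mathcal{J}_{ij}$ have the symbols $T_0$ and $L_{ij}$, with no reflections in their highest order. Therefore, for any ordering of the factors,
\begin{equation}
I-\sum_w\Phi_w(-2H,\mathcal{J}_{ij})\,w
\end{equation}
is a constant of motion of lower order, and it is zero if $m=0$.

By induction on $m$ we arrive at our second result. \emph{For any $N\geq2$, any reflection group and any $\eta$, $\nu$ and $Z$, if $k\neq0$ and the effective masses are not all equal, the algebra of constants of motion of the Coulomb problem is generated by}
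\begin{equation}
H,\qquad w\in W,\qquad h^{-1}\left(x_iD_j^\eta-x_jD_i^\eta\right)h\quad\text{with }a_i=a_j.\label{algebra}
\end{equation}
Here we have returned to the original variables.

All the operators (\ref{algebra}) are even under $x\to-x$. When the masses are equal, the Hamiltonian (\ref{Hq}) also commutes with the Dunkl Laplace-Runge-Lenz vector of Ref.~\cite{FH}, which is odd. Hence, \emph{there is a constant of motion outside the algebra generated by (\ref{algebra}) if and only if all the effective masses are equal.}

For the three-parameter derivatives (\ref{three}) the condition is $\gamma_1^2=\dots=\gamma_N^2$, whatever the values of $\sigma_j$ and $\tau_j$. We point out the following cases:
\begin{itemize}
\item In the plane with $\gamma_1^2\neq\gamma_2^2$, the only constants of motion are the polynomials in $H$, $R_1$ and $R_2$. The angular operator used in Ref.~\cite{MO} has no substitute of any order, so the choice of a common $\gamma$ made there is necessary up to a sign.
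\item In three dimensions with $\gamma_1^2=\gamma_2^2\neq\gamma_3^2$, the only generator besides $H$ and the reflections is $\mathcal{J}_{12}$.
\item If the $\gamma_j^2$ are pairwise different, no symmetry is restored by adding a rational $W$-invariant potential to $H$. Such a term does not change equations (\ref{FG}), so the constants of motion are still the polynomials in the new Hamiltonian and the $R_j$.
\item For $\sigma_j=\tau_j=0$ we obtain the ordinary quantum anisotropic Kepler problem in $N$ dimensions. Its constants of motion without reflections are the polynomials in $H$ and the conserved angular momenta.
\end{itemize}

\section{Concluding Remarks}

We have shown that equation (\ref{normal}) exhausts the derivatives of the form (\ref{ansatz}) that are commuting, covariant and nondegenerate. The central element $Z$ changes the momenta but drops out of the Hamiltonian, and $\nu$ only multiplies the wave functions by a fixed factor. Thus, for Hamiltonians of the form (\ref{H}), the only parameters of this class that can move an energy level are the usual Dunkl parameters and one effective mass for each irreducible component of the root system. This limits what can be gained by adding parameters to the derivative in order to fit a measured spectrum.

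The oscillator is exactly solvable for all values of these masses. The Coulomb problem has the spectrum (\ref{Ecoul}) and a Laplace-Runge-Lenz vector when they coincide, which is always the case for an irreducible root system. Otherwise, its constants of motion are generated by (\ref{algebra}). This last statement concerns operators of finite order with coefficients rational in $x$ and $r$. We have not computed the Coulomb levels for unequal masses, nor have we classified the degenerate derivatives, such as those with $\gamma^2=1$.

\begin{thebibliography}{99}
\bibitem{wigner} E. P. Wigner, Phys. Rev. 77 (1950) 711.
\bibitem{yang} L. M. Yang, Phys. Rev. 84 (1951) 788.
\bibitem{dunkl} C. F. Dunkl, Trans. Amer. Math. Soc. 311 (1989) 167.
\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.
\bibitem{GEN1} V. X. Genest, M. E. H. Ismail, L. Vinet and A. Zhedanov, J. Phys. A 46 (2013) 145201.
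\bibitem{GEN4} V. X. Genest, A. Lapointe and L. Vinet, Phys. Lett. A 379 (2015) 923.
\bibitem{rosler} M. R\"osler, Commun. Math. Phys. 192 (1998) 519.
\bibitem{sami} S. Ghazouani, Anal. Math. Phys. 11 (2021) 35.
\bibitem{quesne} C. Quesne, \emph{Dynamical and invariance algebras of the $d$-dimensional Dunkl-Coulomb problem}, arXiv:2410.07862.
\bibitem{FH} M. Feigin and T. Hakobyan, \emph{Algebra of Dunkl Laplace-Runge-Lenz vector}, arXiv:1907.06706.
\bibitem{CH} W. S. Chung and H. Hassanabadi, \emph{New deformed Heisenberg algebra with reflection operator}, Eur. Phys. J. Plus 136 (2021) 239.
\bibitem{MO} R. D. Mota and D. Ojeda-Guill\'en, \emph{Effect of the two-parameter generalized Dunkl derivative on the two-dimensional Schr\"odinger equation}, arXiv:2207.10048.
\bibitem{dong} S.-H. Dong, L. F. Quezada, W. S. Chung, P. Sedaghatnia and H. Hassanabadi, Ann. Phys. 451 (2023) 169259.
\bibitem{six} S. Hassanabadi, J. K\v{r}\'{\i}\v{z}, B. C. L\"utf\"uo\u{g}lu, W. S. Chung, P. Sedaghatnia et al., \emph{Solutions of the generalized Dunkl-Schr\"odinger equation for harmonic and Coulomb potentials in two dimensions}, Int. J. Theor. Phys. (2024).
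\bibitem{benzair} H. Benzair, T. Boudjedaa and M. Merad, Int. J. Mod. Phys. A 40 (2025) 2450146.
\bibitem{hamil} B. Hamil, R. Boudjouraf, A. Benchikha and M. Merad, arXiv:2610.04322.
\bibitem{BFV} V. M. Buchstaber, G. Felder and A. P. Veselov, \emph{Elliptic Dunkl operators, root systems, and functional equations}, arXiv:hep-th/9403178.
\bibitem{gutz} M. C. Gutzwiller, J. Math. Phys. 14 (1973) 139.
\bibitem{yoshida} H. Yoshida, Physica D 29 (1987) 128.
\bibitem{AER} M. Arribas, A. Elipe and A. Riaguas, Mech. Res. Commun. 30 (2003) 209.
\bibitem{MP} A. J. Maciejewski and M. Przybylska, Regul. Chaotic Dyn. 15 (2010) 551.
\bibitem{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. 80 (1955) 387.
\bibitem{CM} P.-E. Caprace and A. Minasyan, \emph{On conjugacy separability of some Coxeter groups and parabolic-preserving automorphisms}, arXiv:1210.4328, Corollary 1.6.
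\bibitem{LEB} N. N. Lebedev, \emph{Special Functions and Their Applications}, Dover, 1972.
\bibitem{whittaker} E. T. Whittaker, \emph{A Treatise on the Analytical Dynamics of Particles and Rigid Bodies}, 4th ed., Cambridge University Press, 1937, Chapter XIV.
\bibitem{ziglin} S. L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.
\bibitem{weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1946.
\end{thebibliography}

\end{document}
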